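\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\pspec}{pspec}
\DeclareMathOperator{\symp}{symp}
\DeclareMathOperator{\prim}{prim}
\newcommand{\kk}{{\bf k}}
\newcommand{\PP}{\mathfrak P}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title[Quantum and Poisson symplectic and Euclidean spaces]{A common basis for
quantum and Poisson symplectic and Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Poisson algebra, quantized algebra, topological quotient}

\begin{abstract}
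Horton's multiparameter quantized symplectic and Euclidean $2n$-spaces are
identified, as vector spaces, with their Poisson versions in such a way that
every prime ideal of the quantum algebra is a Poisson ideal of the commutative
one. This gives a short proof of Oh's theorem that the quantum prime and
primitive spectra are topological quotients of the Poisson spectra and of the
classical spectra.
\end{abstract}

\maketitle

\section*{Introduction}

A conjecture recorded in \cite[II.10.12]{BG} predicts that the primitive
spectrum of a quantized coordinate ring is a topological quotient of the variety
being quantized. Goodearl and Letzter \cite{GL} proved it for quantum affine
spaces whose parameters generate a group avoiding $-1$, and Oh, Park and Shin
\cite{OPS} obtained the corresponding quotient maps from Poisson spectra; see
\cite{Go} for a survey. Our subject is the family $K_n=K_{n,\Gamma}^{P,Q}$ of
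Horton \cite{Ho}, which contains the quantized symplectic and Euclidean
$2n$-spaces. Oh \cite[Theorem 4.14 and Corollary 4.18]{Oh03}, \cite{Oh08}
attached to $K_n$ a Poisson algebra $A_n$ and gave the following theorem. If the
parameter group avoids $-1$, then $\spec K_n$ is a topological quotient of both
the Poisson spectrum and the prime spectrum of $A_n$, and these maps restrict to
quotient maps from the symplectic and the maximal ideals onto $\prim K_n$.
Moreover, the two Poisson maps are homeomorphisms when the parameter group is
embedded in the additive group of the field. We give a short proof of all these
statements.

The argument of \cite{Oh03} classifies the prime Poisson ideals invariant under
a group of derivations, computes Gelfand--Kirillov dimensions, and proves a
Poisson Dixmier--Moeglin equivalence. It then transfers both spectra, stratum by
stratum, to affine $2n$-space, where \cite{OPS} is applied. The delicate point
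is to control inclusions between ideals in different strata (see
Remark~\ref{gap}). We instead choose one basis for both algebras, so that their
ideals become subspaces of a single vector space. The quotient map is then
\[
\pp\longmapsto\text{the largest prime ideal of $K_n$ contained in $\pp$},
\]
and there is nothing to glue. We use neither the classification of invariant
primes nor the theorem for quantum affine spaces. Our comparison is with the
preprint \cite{Oh03}, since we have not consulted the journal article
\cite{Oh08}.

Several ingredients are borrowed. Twisting by a square root of the commutation
bicharacter, sending a prime to the largest suitable ideal inside it, and the
final topological argument all come from \cite{GL}. The normal elements and
admissible sets are those of \cite{Ho}. Localizations of such algebras to
quantum tori appear in \cite{GK,Oh03}, and our charts have the same form as those
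used for quantized Weyl algebras in \cite{AJ,Oh15}. Our basis is modeled on the
quantum cluster monomials of Berenstein and Zelevinsky \cite{BZ}, and cluster
structures were proposed as a way to compare Poisson and quantum spectra by
Zwicknagl \cite{Zw}. No cluster theory is needed here. What we add is that this
one basis matches ideals in all charts at once (Lemmas~\ref{key}
and~\ref{largest}).

Section 1 treats tori, and Section 2 constructs the charts and the common basis.
The prime ideals are compared in Section 3, and the theorem is proved in
Section 4.

\medskip
Throughout, $\kk$ is an algebraically closed field of characteristic zero. We
fix $P=(p_i)$ and $Q=(q_i)$ in $(\kk^\times)^n$, with no $q_i/p_i$ a root of
unity, and a multiplicatively skew-symmetric $n\times n$ matrix
$\Gamma=(\gamma_{ij})$. We assume that the group $G\subseteq\kk^\times$ generated
by all these scalars does not contain $-1$. Then $G$ is the product of a free
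abelian group and a finite group of odd order, so we can fix a
\emph{homomorphism} $G\to\kk^\times$, $g\mapsto g^{1/2}$, with $(g^{1/2})^2=g$.
We also fix any homomorphism $\phi:G\to(\kk,+)$ such that
$\phi(p_i)\ne\phi(q_i)$ for all $i$. For example, $\phi$ may be induced by an
embedding of $G$ modulo torsion in $(\kk,+)$, which is the choice made in
\cite{Oh03}.

For an ideal $\pp$ of a Poisson algebra $A$, let $\pp^\circ$ be the largest
Poisson ideal contained in $\pp$. The prime Poisson ideals form the subspace
$\pspec A$ of $\spec A$. The \emph{symplectic} ideals $\mm^\circ$, for
$\mm\in\max A$, form the subspace $\symp A$. A surjection $\pi:X\to Y$ is a
\emph{topological quotient map} if a set $W\subseteq Y$ is closed exactly when
$\pi^{-1}(W)$ is closed. We use three textbook facts.
\begin{itemize}
\item[(F1)] Under an Ore localization of a noetherian ring, ideals extend to
two-sided ideals, and contraction is a bijection from the primes of the
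localization onto the primes that miss the denominators \cite[2.1.16]{MR}.
\item[(F2)] An iterated skew polynomial algebra $R$ over $\kk$, formed with
automorphisms, is noetherian and satisfies the Nullstellensatz
\cite[9.4.21]{MR}. Hence a prime which is not the intersection of the primes
properly containing it is primitive, and for primitive $\PP$ the center of the
quotient ring of $R/\PP$ is $\kk$ \cite[II.7.15]{BG}.
\item[(F3)] If $\pp$ is a prime ideal of a Poisson algebra, then so is
$\pp^\circ$ \cite[3.3.2]{Di}.
\end{itemize}

\section{Poisson and quantum tori}

Let $\Lambda$ be a free abelian group of finite rank, written multiplicatively,
and let $\sigma:\Lambda\times\Lambda\to G$ be an alternating bicharacter. On the
Laurent polynomial ring $L=\kk\Lambda$, define a second product and a Poisson
bracket by
\[
a*b=\sigma(a,b)^{1/2}ab,\qquad \{a,b\}=\phi(\sigma(a,b))\,ab
\qquad(a,b\in\Lambda).
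\]
The quantum torus $(L,*)$ is a domain, which we denote by $L_*$. Set
\[
S=\{a\in\Lambda\mid\sigma(a,\Lambda)=1\},\qquad C=\kk S.
\]
Then $L$ is a free $C$-module, and
\begin{equation}\label{central}
f*h=h*f=fh,\qquad\{f,h\}=0\qquad(f\in C,\ h\in L).
\end{equation}
Parts (a) and (b) below are well known; compare \cite[\S3]{GL} and
\cite[\S2]{Oh99}.

\begin{lem}\label{torus}
Let $J$ denote an ideal of $C$.
\begin{itemize}
\item[(a)] The map $J\mapsto JL$ is a bijection onto the ideals of $L_*$, with
inverse $N\mapsto N\cap C$, and it matches primes with primes. Each $JL$ is a
Poisson ideal of $L$. If $\phi$ is injective, there are no other Poisson ideals.
\item[(b)] If $J$ is prime (respectively, maximal), then $JL$ is an intersection
of prime (respectively, maximal) ideals $\qq$ of $L$ with $\qq\cap C=J$.
\item[(c)] If $u\in\Lambda$ has infinite order modulo $S$, then every nonzero
element of $\kk[u]$ is a non-zero-divisor on $L/JL$.
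\end{itemize}
\end{lem}

\begin{proof}
For $a\in\Lambda$, the map $\tau_a:f\mapsto a*f*a^{-1}$ sends $b\in\Lambda$ to
$\sigma(a,b)b$, so it is also an automorphism of $L$. The joint eigenspaces of
the $\tau_a$ are the spaces $bC$. If $N$ is an ideal of $L$ or of $L_*$, then
$N\cap bC=b(N\cap C)$ by \eqref{central}. Therefore
\begin{equation}\label{stable}
N=(N\cap C)L\quad\text{whenever $N$ is stable under all $\tau_a$.}
\end{equation}

(a) Formula \eqref{stable} applies to every ideal of $L_*$. If $\phi$ is
injective, the operators $a^{-1}\{a,\cdot\}$ have the same joint eigenspaces as
the $\tau_a$, so it applies to every Poisson ideal too. Conversely,
\eqref{central} shows that $JL$ is both a Poisson ideal and an ideal of $L_*$,
and that $JL*J'L=JJ'L$. Freeness gives $JL\cap C=J$.

(b) Since $L$ is free over $C$, some prime $\qq$ of $L$ contracts to $J$, and we
may take $\qq$ maximal if $J$ is maximal. All the $\tau_a(\qq)$ contract to $J$,
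and their intersection is $JL$ by \eqref{stable}.

(c) Choose a homomorphism $d:\Lambda\to\mathbb Z$ with $d(S)=0$ and $d(u)>0$. It
grades $L/JL$, and the top component of a nonzero polynomial in $u$ is a unit.
\end{proof}

\section{A common basis for $K_n$ and $A_n$}

Let $\mathcal P=\{y_1,x_1,z_1,\dots,y_n,x_n,z_n\}$, and call $y_i$ and $x_i$
\emph{partners}. Define an alternating bicharacter $\sigma$ on the free abelian
group with basis $\mathcal P$ by
\begin{equation}\label{sigma}
\begin{aligned}
\sigma(y_i,y_j)&=\gamma_{ij},&\sigma(x_i,y_j)&=p_j\gamma_{ij}^{-1},\\
\sigma(y_i,x_j)&=q_i^{-1}\gamma_{ij}^{-1},\qquad&
\sigma(x_i,x_j)&=q_ip_j^{-1}\gamma_{ij}
\end{aligned}
\qquad(i<j),
\end{equation}
by $\sigma(z_i,z_j)=\sigma(y_i,x_i)=1$ for all $i,j$, and by
\[
\sigma(z_i,y_j)=\sigma(z_i,x_j)^{-1}=
\begin{cases}q_j&(j\le i),\\ p_j&(j>i).\end{cases}
\]
Then, omitting the last term when $i=1$, we have
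\begin{equation}\label{balance}
\sigma(y_ix_i,h)=\sigma(z_i,h)=\sigma(z_{i-1},h)
\qquad(h\in\mathcal P\setminus\{y_i,x_i\}).
\end{equation}
Indeed, for $h=y_j$ every term equals $q_j$ if $j<i$ and $p_j$ if $j>i$. For
$h=x_j$ we get the inverses of these values, and for $h=z_j$ we get $1$.

\begin{defn}[\cite{Ho,Oh03}]
The algebra $K_n=K_{n,\Gamma}^{P,Q}$, whose product we write as $*$, has
generators $y_1,x_1,\dots,y_n,x_n$. Its relations are $g*h=\sigma(g,h)\,h*g$ for
the pairs $(g,h)$ in \eqref{sigma}, together with
\[
x_i*y_i=q_i\,y_i*x_i+\Omega_{i-1},\qquad\text{where }\
\Omega_i=\sum_{l\le i}(q_l-p_l)\,y_l*x_l.
\]
The Poisson algebra $A_n=A_{n,\phi(\Gamma)}^{\phi(P),\phi(Q)}$ is
$\kk[y_1,x_1,\dots,y_n,x_n]$, with $\{g,h\}=\phi(\sigma(g,h))gh$ for the pairs in
\eqref{sigma} and
\[
\{x_i,y_i\}=\phi(q_i)y_ix_i+\Omega'_{i-1},\qquad\text{where }\
\Omega'_i=\sum_{l\le i}(\phi(q_l)-\phi(p_l))y_lx_l.
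\]
\end{defn}

The algebra $K_n$ is an iterated skew polynomial algebra
\cite[Proposition 2.5]{Ho}, so (F2) applies to it.

\begin{lem}\label{relations}
After rescaling the $x_i$, each of $K_n$ and $A_n$ contains elements
$z_1,\dots,z_n$ such that
\begin{equation}\label{skew}
g*h=\sigma(g,h)\,h*g,\qquad\{g,h\}=\phi(\sigma(g,h))gh
\end{equation}
whenever $g,h\in\mathcal P$ are not partners, and such that, with $z_0=0$,
\begin{equation}\label{exchange}
\begin{aligned}
y_i*x_i&=q_i^{-1/2}z_i-p_i^{-1/2}z_{i-1},\qquad&y_ix_i&=z_i-z_{i-1},\\
x_i*y_i&=q_i^{1/2}z_i-p_i^{1/2}z_{i-1},&
\{x_i,y_i\}&=\phi(q_i)z_i-\phi(p_i)z_{i-1}.
\end{aligned}
\end{equation}
These relations present $K_n$ and $A_n$.
\end{lem}

\begin{proof}
By \eqref{balance} we have $\Omega_j*y_i=p_i\,y_i*\Omega_j$ for $j<i$. Hence
\[
\Omega_i*y_i=p_i\,y_i*\Omega_{i-1}
+(q_i-p_i)\,y_i*(q_i\,y_i*x_i+\Omega_{i-1})=q_i\,y_i*\Omega_i,
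\]
and \eqref{balance} then gives $\Omega_j*y_i=q_i\,y_i*\Omega_j$ for $j>i$. In
the same way $x_i*\Omega_j=\sigma(z_j,y_i)\,\Omega_j*x_i$, and so the $\Omega_j$
commute with each other. The computation in $A_n$ is the additive form of this
one. Thus \eqref{skew} holds for any scalar multiples $z_j$ of $\Omega_j$ or
$\Omega'_j$.

In $K_n$ we have
\[
(q_i-p_i)\,y_i*x_i=\Omega_i-\Omega_{i-1},\qquad
(q_i-p_i)\,x_i*y_i=q_i\Omega_i-p_i\Omega_{i-1}.
\]
Put $\lambda_i=\prod_{l\le i}(q_l/p_l)^{1/2}$ and $z_i=\lambda_i\Omega_i$, and
replace $x_i$ by $\lambda_iq_i^{-1/2}(q_i-p_i)x_i$. In $A_n$, put
$z_i=\Omega'_i$ and replace $x_i$ by $(\phi(q_i)-\phi(p_i))x_i$. This gives
\eqref{exchange}. Eliminating the $z_i$ from \eqref{exchange} returns the
original relations.
\end{proof}

From now on we use these generators.

\begin{defn}
A \emph{chart} is a subset $E\subseteq\mathcal P$ which contains no two partners,
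and which contains $y_i$ whenever it contains $z_i$ or $z_{i-1}$. Apply Section 1
to the free abelian group on $E$ and the restriction of $\sigma$. We keep the
notation $\Lambda,S,C,L,L_*$ for the resulting objects, which depend on $E$. For
$g\in\mathcal P$ define $\bar g\in L$ by
\[
\bar g=g\quad(g\in E),\qquad
\bar x_i=y_i^{-1}(\bar z_i-\bar z_{i-1})\quad(y_i\in E),
\]
and $\bar g=0$ in all other cases, with $\bar z_0=0$. Set
$T_E=\{g\in\mathcal P\mid\bar g=0\}$.
\end{defn}

Let $g\ne h$ in $\mathcal P$ not be partners, and let $a,b\in\Lambda$ occur in
$\bar g,\bar h$, respectively. Then
\begin{equation}\label{support}
\sigma(a,b)=\sigma(g,h).
\end{equation}
This is because \eqref{balance} lets us replace $x_i$ by $y_i^{-1}z_i$ or
$y_i^{-1}z_{i-1}$ in one argument of $\sigma$, as long as the other argument
involves neither $y_i$ nor $x_i$.

\begin{lem}\label{maps}
For each chart $E$, the rule $g\mapsto\bar g$ defines an algebra homomorphism
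$\theta_*:K_n\to L_*$ and a Poisson homomorphism $\theta:A_n\to L$.
\end{lem}

\begin{proof}
The relations \eqref{skew} are preserved by \eqref{support}. If $y_i\in E$, then
\eqref{exchange} is preserved because $\sigma(z_i,y_i)=q_i$ and
$\sigma(z_{i-1},y_i)=p_i$. If $y_i\notin E$, then
$\bar y_i=\bar z_i=\bar z_{i-1}=0$, so both sides of \eqref{exchange} vanish.
\end{proof}

A \emph{standard monomial} is a product $b=g_1^{r_1}\cdots g_l^{r_l}$ of powers of
distinct elements of $\mathcal P$, taken in a fixed order, no two of which are
partners. We regard $b$ as an element of $A_n$ and put
\[
[b]=\Big(\prod_{s<t}\sigma(g_s,g_t)^{-r_sr_t/2}\Big)\,
g_1^{*r_1}*\cdots*g_l^{*r_l}\in K_n,
\]
where $g^{*r}$ is the $r$th power for $*$. By \eqref{support}, the scalar is
exactly the one needed to give
\begin{equation}\label{images}
\theta(b)=\prod_s\bar g_s^{\,r_s},\qquad
\theta_*([b])=\prod_s\bar g_s^{\,*r_s},
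\end{equation}
with both outer products taken in the \emph{commutative} ring $L$. Note that
$\bar g^{\,*r}=\bar g^{\,r}$ when $\bar g$ has at most one term. We give $K_n$,
$A_n$ and $L$ the $\mathbb Z^n$-grading in which $\deg y_i=-\deg x_i$ is the $i$th
unit vector and $\deg z_i=0$. Both $\theta$ and $\theta_*$ preserve it.

\begin{lem}\label{basis}
The standard monomials $b$ form a basis of $A_n$, and the $[b]$ form a basis of
$K_n$. For each chart $E$, the kernel of $\theta$ (respectively, $\theta_*$) is
spanned by those $b$ (respectively, $[b]$) which involve an element of $T_E$.
\end{lem}

\begin{proof}
We argue for $K_n$; the proof for $A_n$ is the same. If a word in $\mathcal P$
involves $y_i$ and $x_i$, we can use \eqref{skew} to make some $y_i$ adjacent to
some $x_i$, and then \eqref{exchange} to remove both. So the $[b]$ span $K_n$.

If $b$ involves an element of $T_E$, then $\theta_*([b])=0$. Otherwise write
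$b=vw$, where $v$ involves only $x$'s and $y$'s, and $w$ involves only $z$'s. By
\eqref{images}, $\theta_*([b])=\theta_*([v])\,w$ and $\theta_*([v])\ne0$. Since
$v$ is determined by its degree and $L$ is a domain, these images are linearly
independent. This describes the kernel. For the chart
$E=\{y_1,z_1,\dots,y_n,z_n\}$ the set $T_E$ is empty, so all the $[b]$ are
linearly independent.
\end{proof}

\emph{We now identify $K_n$ and $A_n$ as vector spaces by setting $[b]=b$.} For
each chart, $\theta$ and $\theta_*$ then have the same kernel, and in either
algebra it is the ideal generated by $T_E$. Both maps send every polynomial in
$E$ to itself. Consequently $L$ and $L_*$ are the Ore localizations of
$\theta(A_n)$ and $\theta_*(K_n)$ at the nonzero scalar multiples of the monomials
in $E$.

\section{Prime ideals of $K_n$ and $A_n$}

The maps $\theta$ and $\theta_*$ are different in general. The next lemma, which
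is the main step, says that they pull back the ideals of $L_*$ to the same
subspaces.

\begin{lem}\label{key}
For every chart $E$ and every ideal $J$ of $C$, we have
$\theta^{-1}(JL)=\theta_*^{-1}(JL)$. This subspace, denoted by $I(E,J)$, is
therefore both an ideal of $K_n$ and a Poisson ideal of $A_n$.
\end{lem}

\begin{proof}
Let $F=\{i\mid z_{i-1},z_i\in E\}$. The $x_i$ with $i\in F$ are the only
generators whose images have two terms. For $i\in F$ put $u_i=z_i/z_{i-1}$. Then
$y_i\in E$, $x_i\notin E$, and \eqref{balance} gives
\[
\sigma(u_i,a)=(q_i/p_i)^{\deg_ia}\qquad(a\in\Lambda),
\]
where $\deg_i$ is the $i$th component of the degree. As $q_i/p_i$ is not a root
of unity, $u_i$ has infinite order modulo $S$, and $\deg_i$ vanishes on $S$.

It follows that $JL$ and its two preimages are graded by $(\deg_i)_{i\in F}$. So
it suffices to consider $f\in A_n$ homogeneous for this grading. For $i\in F$,
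all standard monomials of $f$ then contain $x_i$ to the same power $r_i$. By
\eqref{images} there is a single $h\in L$ such that
\[
\theta(f)=h\prod_{i\in F}\bar x_i^{\,r_i},\qquad
\theta_*(f)=h\prod_{i\in F}\bar x_i^{\,*r_i}.
\]
Each of $\bar x_i^{\,r_i}$ and $\bar x_i^{\,*r_i}$ is the unit
$(z_{i-1}/y_i)^{r_i}$ times a nonzero polynomial in $u_i$. By
Lemma~\ref{torus}(c), the conditions $\theta(f)\in JL$ and $\theta_*(f)\in JL$
are both equivalent to $h\in JL$.
\end{proof}

\begin{lem}\label{largest}
Let $E$ be a chart and $\qq$ a prime ideal of $L$. Then $I(E,\qq\cap C)$ is the
largest ideal of $K_n$ contained in $\theta^{-1}(\qq)$.
\end{lem}

\begin{proof}
It is contained in $\theta^{-1}(\qq)$ by Lemma~\ref{key}. Let $I$ be any ideal of
$K_n$ contained in $\theta^{-1}(\qq)$. We may assume that $I$ contains the common
kernel of $\theta$ and $\theta_*$. By (F1) and Lemma~\ref{torus}(a),
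$\theta_*(I)$ extends to an ideal $J'L$ of $L_*$, and we must show that
$J'\subseteq\qq$.

Given $f\in J'$, choose a monomial $a$ in $E$ such that $f*a=fa$ lies in
$\theta_*(I)$ and is a polynomial in $E$. Both $\theta_*$ and $\theta$ send this
polynomial to itself. Hence it lies in $I\subseteq\theta^{-1}(\qq)$, so
$fa\in\qq$ and $f\in\qq$.
\end{proof}

\begin{lem}\label{cover}
\begin{itemize}
\item[(a)] If $\PP$ is a prime ideal of $K_n$ or a prime Poisson ideal of $A_n$,
there is a chart $E$ with $T_E\subseteq\PP$ and $E\cap\PP=\emptyset$.
\item[(b)] For any such chart, $\PP$ contains no monomial in $E$.
\end{itemize}
\end{lem}

\begin{proof}
For $r\ge1$, relations \eqref{skew} and \eqref{exchange} give
\begin{equation}\label{power}
x_i*y_i^r-q_i^r\,y_i^r*x_i
=p_i^{1/2}\big((q_i/p_i)^r-1\big)\,z_{i-1}*y_i^{r-1}.
\end{equation}
In particular, $y_i$ and $x_i$ are normal in $K_n$ modulo the normal element
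$z_{i-1}$. Recall that a nonzero normal element of a prime ring is regular.

(a) Let $E$ consist of the $y_i$ and $z_i$ outside $\PP$, together with those
$x_i\notin\PP$ for which $y_i\in\PP$. If $y_i\in\PP$, then \eqref{exchange} puts
two independent linear combinations of $z_i$ and $z_{i-1}$ in $\PP$, because
$q_i\ne p_i$ and $\phi(q_i)\ne\phi(p_i)$. So $z_i,z_{i-1}\in\PP$, and $E$ is a
chart. Every element of $T_E$ lies in $\PP$ by construction, except possibly an
$x_i$ with $y_i\notin\PP$ and $z_i,z_{i-1}\in\PP$. In that case the product of
$y_i$ and $x_i$ lies in $\PP$, and $y_i$ is regular modulo $\PP$, so
$x_i\in\PP$.

(b) This is clear for $A_n$. In $K_n$, suppose that $\PP$ contains a monomial $a$
in $E$, chosen of least total degree in the $y$'s. All elements of $E$ are
normal, hence regular, modulo $\PP$, except possibly the $y_i$ with
$z_{i-1}\in E$. So $a$ involves such a $y_i$. Up to a scalar, $a=y_i^r*a'$, where
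$r\ge1$ and $a'$ involves neither $y_i$ nor $x_i$. Multiply \eqref{power} on the
right by $a'$. Since $x_i$ and $a'$ commute up to a scalar, we get
$z_{i-1}*y_i^{r-1}*a'\in\PP$, contrary to the choice of $a$.
\end{proof}

\begin{prop}\label{primes}
\begin{itemize}
\item[(a)] The prime ideals of $K_n$ are the $I(E,J)$, for charts $E$ and
$J\in\spec C$. The prime Poisson ideals of $A_n$ are the $\theta^{-1}(\qq)$, for
charts $E$ and $\qq\in\pspec L$.
\item[(b)] A prime $I(E,J)$ is primitive if and only if $J$ is maximal.
\item[(c)] If $\qq\in\pspec L$ and $\theta^{-1}(\qq)$ is symplectic, then
$\qq\cap C$ is maximal.
\end{itemize}
\end{prop}

\begin{proof}
(a) This follows by localization from Lemma~\ref{cover}, (F1) and
Lemma~\ref{torus}(a).

(b) Let $\PP=I(E,J)$. Then $L_*/JL$ is a localization of $K_n/\PP$ containing
$C/J$ as a central subalgebra. If $\PP$ is primitive, (F2) gives $C/J=\kk$.
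Conversely, let $J$ be maximal, so that $JL$ is a maximal ideal of $L_*$. By
Lemma~\ref{cover}(b) and (F1), each prime properly containing $\PP$ meets $E$,
and so contains the product of the elements of $E$. This product is not in $\PP$.
Hence $\PP$ is primitive by (F2).

(c) We recall the standard argument; compare \cite[Proposition 1.10]{Oh99}. The
domain $D=A_n/\theta^{-1}(\qq)$ has a maximal ideal $\mm$ containing no nonzero
Poisson ideal. Any $f\in C/(\qq\cap C)$ is a Poisson central element of the
fraction field of $D$. So $\{d\in D\mid df\in D\}$ is a nonzero Poisson ideal, and
it contains some $d\notin\mm$. Choose $\lambda\in\kk$ with
$d(f-\lambda)\in\mm$. Multiplication by $d$ sends the Poisson ideal
$D\cap(f-\lambda)D$ into $\mm$. This ideal therefore lies in $\mm$ and is zero.
It contains $d(f-\lambda)$, so $f=\lambda$.
\end{proof}

\section{Quantum spaces as quotients of Poisson spaces}

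\begin{thm}\label{main}
Every prime ideal $\pp$ of $A_n$ contains a largest prime ideal $\pi(\pp)$ of
$K_n$. The map $\pi$ gives topological quotient maps
\[
\begin{aligned}
\pspec A_n&\longrightarrow\spec K_n,\qquad&\symp A_n&\longrightarrow\prim K_n,\\
\spec A_n&\longrightarrow\spec K_n,&\max A_n&\longrightarrow\prim K_n.
\end{aligned}
\]
If $\phi$ is injective, then the first two are homeomorphisms, and they send each
ideal to itself.
\end{thm}

\begin{proof}
By Lemma~\ref{largest} and Proposition~\ref{primes}(a), $\pi$ is defined on the
primes that come from a chart, and
\begin{equation}\label{formula}
\pi(\theta^{-1}(\qq))=I(E,\qq\cap C)\qquad(\qq\in\spec L).
\end{equation}
These include all prime Poisson ideals. Now let $\pp$ be any prime of $A_n$.
Every prime of $K_n$ is a Poisson ideal of $A_n$ by Lemma~\ref{key} and
Proposition~\ref{primes}(a), so it lies in $\pp$ if and only if it lies in
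$\pp^\circ$. By (F3), $\pi(\pp)$ therefore exists and equals $\pi(\pp^\circ)$. By
\eqref{formula} and Proposition~\ref{primes}(b),(c), the map $\pi$ sends
$\symp A_n$, and hence $\max A_n$, into $\prim K_n$.

Let $\pi:X\to Y$ be any of the four maps. We claim that
\begin{equation}\label{fiber}
\PP=\bigcap\{\pp\in X\mid\pi(\pp)=\PP\}\qquad(\PP\in Y).
\end{equation}
Write $\PP=I(E,J)=\theta^{-1}(JL)$. By Lemma~\ref{torus}(b) and \eqref{formula},
$\PP$ is an intersection of primes $\pp=\theta^{-1}(\qq)$ with $\pi(\pp)=\PP$. If
$\PP$ is primitive, we can take the $\qq$ maximal. Then $L/\qq=\kk$, so the $\pp$
are maximal too. Since $\PP\subseteq\pp^\circ\subseteq\pp$, we may also replace
each $\pp$ by $\pp^\circ$. This proves \eqref{fiber} in all four cases. In
particular, $\pi:X\to Y$ is surjective.

For a prime $\PP$ of $K_n$, we have $\pi(\pp)\supseteq\PP$ if and only if
$\pp\supseteq\PP$. Every closed subset of $\spec K_n$ is a finite union of
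closures of points, so $\pi$ is continuous. Conversely, let $W\subseteq Y$ have
closed preimage $Z\subseteq X$. By \eqref{fiber}, $\bigcap W=\bigcap Z$. Suppose
that $\PP\in Y$ contains $\bigcap W$, and write $\PP=\pi(\pp)$ with $\pp\in X$.
Then $\pp\supseteq\PP\supseteq\bigcap Z$, so $\pp\in Z$ and $\PP\in W$. Thus $W$
is closed, and $\pi:X\to Y$ is a topological quotient map.

Finally, let $\phi$ be injective. Then $\qq=(\qq\cap C)L$ for every
$\qq\in\pspec L$ by Lemma~\ref{torus}(a). So \eqref{formula} gives
$\pi(\pp)=\pp$ for all $\pp\in\pspec A_n$, and an injective topological quotient
map is a homeomorphism.
\end{proof}

Since a homomorphism $\phi$ as in the Introduction always exists, we obtain the
conjecture for Horton's algebras under our standing hypotheses.

\begin{cor}
Suppose that no $q_i/p_i$ is a root of unity and that $-1\notin G$. Then
$\spec K_{n,\Gamma}^{P,Q}$ is a topological quotient of
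$\spec\kk[y_1,x_1,\dots,y_n,x_n]$, by a map which restricts to a topological
quotient map $\kk^{2n}\to\prim K_{n,\Gamma}^{P,Q}$. \qed
\end{cor}

\begin{rem}\label{gap}
The map $\Psi$ from $\pspec A_n$ to the Poisson spectrum of affine $2n$-space in
\cite[Lemma 4.7]{Oh03} does not preserve inclusions, contrary to what is stated
there. In the notation of that preprint, take $n=2$. Then
$\langle\Omega_2\rangle\subseteq\langle y_1,y_2\rangle$, while $\Psi$ sends these
ideals to $\langle X_2\rangle$ and $\langle Y_1,Y_2\rangle$. This does not affect
the statement of the theorem, and the proof above uses no result of \cite{Oh03}.
\end{rem}

\end{document}
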